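\documentclass{amsart}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Coro}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Eg}[Th]{Example}
\newtheorem{Rmk}[Th]{Remark}

\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\bP}{\overline{\mathsf{P}}}
\newcommand{\bQ}{\overline{\mathsf{Q}}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\alv}{{\alpha^\vee}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
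\newcommand{\wt}{\operatorname{weight}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\newcommand{\tile}[1]{\tikz[scale=.42,baseline=.6ex]{\draw[gray] (0,0) rectangle (1,1);\draw[thick] #1;}}
\newcommand{\tcross}{\tile{(0,.5)--(1,.5) (.5,0)--(.5,1)}}
\newcommand{\tbump}{\tile{(0,.5) arc(-90:0:.5) (.5,0) arc(180:90:.5)}}
\newcommand{\tmirror}{\tile{(.5,0) arc(0:90:.5) (1,.5) arc(270:180:.5)}}
\newcommand{\telbow}{\tile{(.5,0) arc(180:90:.5)}}
\newcommand{\tmarked}{\tile{(.5,0) arc(180:90:.5) (.646,.354) circle (.14)}}

\begin{document}

\title{Pipe Dreams for Elliptic Schubert Classes beyond Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenart, Xiong and Zhong found a pipe dream formula for polynomial representatives of the equivariant elliptic Schubert classes of type $A$. We determine how far their theorem extends. In types $B$, $C$ and $D$ we give a pipe dream model in three alphabets, an elliptic counterpart of the double Schubert polynomials of the classical groups. For the symplectic group we give a second model which, like the one in type $A$, is a finite sum of products of theta quotients in two alphabets. Finally, we show that no other simple group has a formula of this kind: on a flag manifold $G/P$ of a simple group, all classes have such representatives if and only if $G$ is $\SL_n$ or $\Sp_{2n}$.
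\end{abstract}

\maketitle

\section{Introduction}

An equivariant Schubert class can be described by its restrictions to the torus fixed points, or by one function from which all these restrictions arise by substitution. In cohomology, the first description is the formula of Andersen--Jantzen--Soergel and Billey \cite{AJS,Bi}, which holds in every type. In type $A$, the second is the double Schubert polynomial, a generating function of pipe dreams.

Elliptic classes of Schubert varieties were constructed by Rim\'anyi and Weber \cite{RW} and by Kumar, Rim\'anyi and Weber \cite{KRW}. They depend on dynamical parameters $\la$ and on a variable $\hbar$, and in type $A$ they are represented by weight functions. Lenart, Xiong and Zhong \cite{LXZ} studied the dual basis, the \emph{elliptic Schubert classes} $\bfE_w$. They proved a Billey-type formula for the localizations $\bfE_w(u)$ in all types. In type $A$ they deduced that $\bfE_w$ is represented by a sum over the generic pipe dreams of Knutson and Zinn-Justin \cite{KZ}, with tile weights
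\begin{equation}\label{eq:PQ}
\sP(a,z)=\frac{\theta(a-z)\theta(\hbar)}{\theta(z+\hbar)\theta(a)},\qquad
\sQ(a,z)=\frac{\theta(a+\hbar)\theta(z)}{\theta(z+\hbar)\theta(a)}.
\end{equation}
We know of no such model in any other type. In this paper we construct one in every classical type, and we find all simple groups for which the theorem of \cite{LXZ} holds in its original form, with two alphabets.

Our first theorem concerns types $B_n$, $C_n$ and $D_n$. There, the double Schubert polynomials of Ikeda, Mihalcea and Naruse \cite{IMN}, which extend those of \cite{BH,FK}, involve a third alphabet $t$ besides the Chern roots $x$ and the equivariant parameters $y$. To localize at a signed permutation $u$, one replaces $t$ by the list $t_u(z)$ of those $z_j$ for which $u^{-1}(j)<0$. We use the same convention. For $t=(t_1,\ldots,t_m)$, our pipe dreams fill a square of size $n+m$ with one corner cut off, and a pipe may change its sign when it touches the cut. We write $\mathsf{GPD}_m(w)$ for the set of those with signed permutation $w$. In type $D$ the number $m$ is even.

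\begin{Th}[Theorem \ref{th:classical}]\label{th:introA}
In types $B_n$, $C_n$ and $D_n$, the function
\[
\cE_w(x,y;t)=\sum_{\pi\in\mathsf{GPD}_m(w)}\wt(\pi)
\]
is symmetric in $t$, does not change when a pair $s,-s$ is added to $t$, and satisfies
\[
\cE_w(u^{-1}z,z;t_u(z))=\bfE_w(u)\qquad\text{for all }u\in W.
\]
\end{Th}

The case $m=0$ and $u,w\in S_n$ is the pipe dream theorem \cite[Theorem 6.6]{LXZ}. For ordinary Schubert classes in cohomology and $K$-theory, pipe dream models in the classical types are due to Kirillov and Naruse \cite{KN} and to Smirnov and Tutubalina \cite{ST}.

The third alphabet can be eliminated if one accepts a formal power series (Corollary \ref{coro:series}). The type $A$ formula has a stronger property: it is a polynomial in quotients
\begin{equation}\label{eq:quot}
\frac{\theta(x_\beta+y_{\beta'}+a)}{\theta(x_\beta+y_{\beta'}+b)},
\end{equation}
where $\beta,\beta'$ are characters of the maximal torus, and $a$ and $b\neq0$ are linear forms in the parameters. We reserve the term \emph{polynomial representative} for representatives of this form (Definition \ref{def:rep}). Our second theorem produces them in type $C$. It uses a set $\mathsf{UPD}(w)$ of pipe dreams on a $4n\times n$ board with U-turns, and an explicit product $D(x)$ which does not depend on $w$.

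\begin{Th}[Theorem \ref{th:Sp}]\label{th:introB}
For $G=\Sp_{2n}$ and every $w\in W$, the function
\[
\cS_w(x,y)=\frac1{D(x)}\sum_{\pi\in\mathsf{UPD}(w)}\wt(\pi)
\]
is a polynomial representative of $\bfE_w$. Up to a factor independent of $x$ and $y$, each term $\wt(\pi)/D(x)$ is a product of quotients \eqref{eq:quot}.
\end{Th}

Both theorems pass to the classes $\bfE^P_w$ of partial flag manifolds by specializing $\la$. One would like to have Theorem \ref{th:introB} for every group. Our third theorem shows that this is impossible, whatever combinatorial objects are used.

\begin{Th}[Theorem \ref{th:classification}]\label{th:introC}
Let $G$ be a simple algebraic group and $P\neq G$ a parabolic subgroup. All the classes $\bfE_w^P$ have polynomial representatives if and only if $G$ is isomorphic to $\SL_n$ or $\Sp_{2n}$ for some $n$.
\end{Th}

The theorem does not rule out models in the exceptional types that use further alphabets or fractional characters, and we do not construct any.

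The only result on elliptic classes that we use is the Billey-type formula of \cite{LXZ}. For Theorem \ref{th:introA} we regard the sum as a localization in a group of larger rank, an idea taken from \cite{LXZ} that goes back to Buch and Rim\'anyi \cite{BR}. We then evaluate this localization at a point with a large stabilizer. For Theorem \ref{th:introB} we use double rows in the sense of Sklyanin \cite{Sk} (see also \cite{Ku}), together with a weighted free boundary. They are arranged so that only one pipe dream contributes for the longest element. Theorem \ref{th:introC} comes from points of an abelian variety which are fixed by a nontrivial element of $W$ but lie in the kernel of no root.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:classes} recalls the elliptic Schubert classes and defines their polynomial representatives. The three theorems are proved in Sections \ref{sec:classical}, \ref{sec:Sp} and \ref{sec:other}, respectively.

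\section{Preliminaries}\label{sec:prelim}

\subsection{Theta functions}
Fix $\tau$ in the upper half plane. Put $e(u)=\exp(2\pi\sqrt{-1}\,u)$, $q=e(\tau)$ and
\[
\theta(u)=\big(e(u/2)-e(-u/2)\big)\prod_{k>0}\big(1-q^ke(u)\big)\big(1-q^ke(-u)\big).
\]
This is an odd entire function. Its zeros are simple and form the lattice $\ZZ+\tau\ZZ$, and
\begin{equation}\label{eq:period}
\theta(u+1)=-\theta(u),\qquad \theta(u+\tau)=-e(-u-\tau/2)\,\theta(u).
\end{equation}
The functions \eqref{eq:PQ} satisfy
\begin{equation}\label{eq:special}
\sP(a,0)=\sP(-\hbar,z)=1,\qquad \sQ(a,0)=\sQ(-\hbar,z)=0.
\end{equation}
Multiplying them by $\theta(z+\hbar)/\theta(z)$ gives
\[
\bP(a,z)=\frac{\theta(a-z)\theta(\hbar)}{\theta(z)\theta(a)},\qquad
\bQ(a)=\frac{\theta(a+\hbar)}{\theta(a)},
\]
for which
\begin{equation}\label{eq:specialbar}
\bP(-\hbar,z)=\frac{\theta(z+\hbar)}{\theta(z)},\qquad \bP(a,-\hbar)=-\bQ(a).
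\end{equation}
We need the three-term identity of Weierstrass in the following form.

\begin{Lemma}\label{lem:three}
We have
\[
\theta(b)\,\theta(b+z-a-\hbar)=\sP(a,z)\,\theta(b+z)\,\theta(b-a-\hbar)+\sQ(a,z)\,\theta(b+z-a)\,\theta(b-\hbar).
\]
\end{Lemma}
\begin{proof}
We may take $a,z,\hbar$ generic. In the variable $b$, the three terms are theta functions of order two with the same factors of automorphy. A nonzero function of this kind has two zeros modulo $\ZZ+\tau\ZZ$, and their sum is $a+\hbar-z$. Substitution shows that the difference of the two sides vanishes at $b=0$ and at $b=\hbar$. So it is zero.
\end{proof}

\subsection{Root systems and parameters}
Let $G$ be a simple complex algebraic group, by which we mean a connected semisimple group with irreducible root system. Fix a maximal torus $T$ and a Borel subgroup $B\supset T$. Let $\Phi$ be the root system, $\Sigma$ the set of simple roots and $W$ the Weyl group. A parabolic subgroup $P\supset B$ has simple roots $\Sigma_P$ and Weyl group $W_P$, and $W^P$ is the set of shortest representatives of $W/W_P$. Put $\ft=X_*(T)\otimes\CC$. For $z\in\ft$ and $\beta\in X^*(T)$ we write $z_\beta=\langle\beta,z\rangle$.

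The \emph{parameters} are the independent variables $\hbar$ and $\la_\alv$ $(\al\in\Sigma)$, together with any finite number of auxiliary variables. Let $V$ be the space of linear forms in the parameters with rational coefficients, and let $\FF$ be the field of meromorphic functions of the parameters.

A \emph{label vector} is an element $\nu\in X^*(T)\otimes V$. It has a value $\nu_\alv\in V$ on each coroot. The dynamical parameters form a label vector $\la$. We call $\nu$ \emph{regular} if $\nu_\alv\neq0$ for all roots $\al$. We call it \emph{admissible} if it is regular and $\nu_\alv\neq\hbar$ for all positive roots $\al$.

\section{Elliptic Schubert Classes}\label{sec:classes}

In this section, we write the Billey-type formula in terms of operators and derive two properties of these operators.

\subsection{The Billey-type formula}
Consider the $\FF$-vector space with a basis $\ket\nu$ indexed by the regular label vectors, and let $\bra\nu$ be the coordinate functionals. For $\al\in\Sigma$ and $\zeta\in\CC$, put
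\begin{equation}\label{eq:R}
R_\al(\zeta)\ket\nu=\sP(\nu_\alv,\zeta)\ket\nu+\sQ(\nu_\alv,\zeta)\ket{s_\al\nu}.
\end{equation}
The coefficients belong to $\FF$ for every $\zeta$, because $\hbar$ is a variable. For a word $u=s_{i_1}\cdots s_{i_\ell}$ in the simple reflections, reduced or not, and for $z\in\ft$, put
\[
R_u(z)=R_{\al_{i_1}}(z_{\beta_1})\cdots R_{\al_{i_\ell}}(z_{\beta_\ell}),\qquad
\beta_j=s_{i_1}\cdots s_{i_{j-1}}\al_{i_j}.
\]

\begin{Th}[{\cite[Theorems 4.2 and 4.5]{LXZ}}]\label{th:Billey}
The vector $R_u(z)\ket\la$ does not depend on the word for $u$, and
\[
R_u(z)\ket\la=\sum_{w\in W}\bfE_w(u)\,\ket{w\la}.
\]
\end{Th}

Expanding the product gives the sum over subwords stated in \cite{LXZ}. The theorem may be taken as the definition of $\bfE_w(u)$, which is a function of $z$. Since $\la$ can be specialized to any regular label vector, the operator $R_u(z)$ itself does not depend on the word. Concatenating words gives
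\begin{equation}\label{eq:cocycle}
R_{uv}(z)=R_u(z)\,R_v(u^{-1}z).
\end{equation}

Let $\la^P$ be the regular label vector obtained from $\la$ by setting $\la_\alv=-\hbar$ for $\al\in\Sigma_P$. For $w\in W^P$, the parabolic class $\bfE^P_w$ is the specialization of $\bfE_w$ at $\la^P$ \cite[Definition 3.11]{LXZ}. In particular, $\bfE^B_w=\bfE_w$. By \eqref{eq:special} and \eqref{eq:cocycle}, the value $\bfE^P_w(u)$ depends only on $uW_P$. Using reduced words in Theorem \ref{th:Billey}, we get
\begin{equation}\label{eq:triangular}
\bfE^P_w(u)=0\ \text{ unless }w\le u,\qquad
\bfE^P_w(w)=\prod_{\al>0,\ w\al<0}\sQ(\la^P_\alv,z_{-w\al}).
\end{equation}

\subsection{Stabilizers and admissible labels}

\begin{Lemma}\label{lem:stab}
If $u^{-1}z=v^{-1}z$, then $R_u(z)=R_v(z)$.
\end{Lemma}
\begin{proof}
The element $g=vu^{-1}$ fixes $z$, so $R_v(z)=R_g(z)R_u(z)$. By \eqref{eq:cocycle}, the map $g\mapsto R_g(z)$ is a homomorphism on the stabilizer of $z$. This stabilizer is generated by reflections \cite[Theorem 1.12]{Hu}. So it is enough to consider $g=ks_\al k^{-1}$ with $\al\in\Sigma$ and $z_{k\al}=0$. By \eqref{eq:special} and \eqref{eq:cocycle},
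\[
R_g(z)=R_k(z)\,R_\al(0)\,R_{k^{-1}}(k^{-1}z)=R_k(z)\,R_{k^{-1}}(k^{-1}z)=1.\qedhere
\]
\end{proof}

For $x$ and $y$ in the same $W$-orbit, we can therefore define $R(y\leftarrow x)=R_u(y)$, where $u$ is any element with $y=ux$. Equation \eqref{eq:cocycle} becomes
\begin{equation}\label{eq:compose}
R(z\leftarrow y)\,R(y\leftarrow x)=R(z\leftarrow x).
\end{equation}
We call a vector \emph{admissible} if it is a linear combination of the $\ket\nu$ with $\nu$ admissible.

\begin{Lemma}\label{lem:adm}
Let $\al\in\Sigma$ and let $Z$ be an admissible vector.
\begin{enumerate}
\item The vector $R_\al(\zeta)Z$ is admissible.
\item If $\nu$ is regular and $\nu_\alv=-\hbar$, then $R_\al(\zeta)\ket\nu=\ket\nu$ and $\bra\nu R_\al(\zeta)Z=\bra\nu Z$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The reflection $s_\al$ permutes the positive roots other than $\al$. So if $\nu$ is admissible and $s_\al\nu$ is not, then $\nu_\alv=-\hbar$, and the coefficient of $\ket{s_\al\nu}$ in \eqref{eq:R} is zero. This proves (1). In (2), the label vector $s_\al\nu$ is not admissible, so $\bra{s_\al\nu}Z=0$. Both identities now follow from \eqref{eq:special}.
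\end{proof}

\subsection{Polynomial representatives}
The tile weights \eqref{eq:PQ} have denominators, so we must say which denominators a representative may have.

\begin{Def}\label{def:rep}
Let $\cR_G$ be the $\FF$-algebra of functions of $(x,y)\in\ft\times\ft$ generated by the quotients \eqref{eq:quot}, where $\beta,\beta'\in X^*(T)$, $a,b\in V$ and $b\neq0$. A \emph{polynomial representative} of $\bfE^P_w$ is an element $f\in\cR_G$ such that
\[
f(u^{-1}z,z)=\bfE^P_w(u)\qquad\text{for all }u\in W\text{ and }z\in\ft.
\]
\end{Def}

The algebra $\cR_G$ contains $\sP(a,x_\beta+y_{\beta'})$ and $\sQ(a,x_\beta+y_{\beta'})$ for all nonzero $a\in V$. Hence it contains the weighted sum of every finite model with such weights, including the one in \cite{LXZ}. The condition $b\neq0$ ensures that an element of $\cR_G$ has a value in $\FF$ at every point of $\ft\times\ft$. It excludes the denominators $\theta(y_\al)$ of Lagrange interpolation.

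\section{Pipe Dream Model for the Classical Types}\label{sec:classical}

In this section, we construct the functions $\cE_w(x,y;t)$ and compute their localizations. We fix one of the types $B$, $C$, $D$ and let the rank vary.

\subsection{Signed permutations}
In rank $N$ we identify $\ft$ with $\CC^N$ and label vectors with elements of $V^N$. The Weyl group $W_N$ consists of signed permutations, with an even number of sign changes in type $D$. Thus $(u^{-1}z)_i=z_{u(i)}$, where $z_{-j}=-z_j$. Let $s_0$ change the sign of the first coordinate. For $d\ge1$, let $s_d$ be the reflection in the simple root $\al_d=\epsilon_{d+1}-\epsilon_d$. The remaining simple root and its coroot are
\[
B:\ \al_0=\epsilon_1,\ \al_0^\vee=2\epsilon_1;\qquad
C:\ \al_0=2\epsilon_1,\ \al_0^\vee=\epsilon_1;\qquad
D:\ s_0\al_1=(s_0\al_1)^\vee=\epsilon_1+\epsilon_2.
\]
Write $R_d[z]=R_{\al_d}(z_{\al_d})$. In type $D$ there is no root $\al_0$, and we let $R_0[z]$ be the operator $\sigma\colon\ket\nu\mapsto\ket{s_0\nu}$.

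\begin{Lemma}\label{lem:word}
Let $d_1,\ldots,d_\ell\in\{0,\ldots,N-1\}$, with an even number of zeros in type $D$. Let $z^0\in\CC^N$ and $z^k=s_{d_k}z^{k-1}$. Then
\[
R(z^\ell\leftarrow z^0)=R_{d_\ell}[z^\ell]\cdots R_{d_1}[z^1].
\]
\end{Lemma}
\begin{proof}
In types $B$ and $C$ this is \eqref{eq:compose}. In type $D$, let $r_k$ be the number of zeros among $d_1,\ldots,d_k$, and put $\tilde z^k=s_0^{r_k}z^k$. If $d_k=0$, then $\tilde z^k=\tilde z^{k-1}$. Otherwise these two vectors differ by the reflection in the simple root $s_0^{r_k}\al_{d_k}$. In both cases
\[
R(\tilde z^k\leftarrow\tilde z^{k-1})=\sigma^{r_k}\,R_{d_k}[z^k]\,\sigma^{r_{k-1}}.
\]
Now multiply these identities and use $\sigma^2=1$.
\end{proof}

\subsection{Pipe dreams with a wall}
Let $W=W_n$. Fix $m\ge0$, even in type $D$, and put $M=n+m$. Let $\kappa$ be an auxiliary parameter and put $\kappa_k=\kappa-k\hbar$. Define
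\[
\xi=(t_1,\ldots,t_m,x_1,\ldots,x_n),\qquad \eta=(-t_m,\ldots,-t_1,y_1,\ldots,y_n).
\]
The \emph{board} consists of the cells $(i,j)$ of an $M\times M$ square, in matrix coordinates, with $i+j\ge m+1$. The cells with $i+j=m+1$ form the \emph{wall}. We fill each wall cell with an elbow \telbow\ or a marked elbow \tmarked, and each other cell with a cross \tcross\ or a bump \tbump.

Pipes travel up and to the right. They enter the last $n$ rows from the left with labels $\la_1,\ldots,\la_n$, and they enter the columns from below with labels $\kappa_1,\ldots,\kappa_M$. The label is constant along a pipe, except that each mark changes its sign.

\begin{Def}
For $w\in W$, let $\mathsf{GPD}_m(w)$ be the set of fillings in which the labels leaving the top of the last $n$ columns form the vector $w\la$, and the label leaving row $i$ on the right is $\kappa_i$ for every $i$.

The weight of a filling is the product of the weights of its cells. If the label $b$ enters the cell $(i,j)$ from below and, off the wall, the label $a$ enters it from the left, its weight is as follows.
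\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|cccc}
type & \tcross & \tbump & \tmarked & \telbow\\\hline
$B$ & $\sQ(b-a,\xi_i-\eta_j)$ & $\sP(b-a,\xi_i-\eta_j)$ & $\sQ(2b,t_i)$ & $\sP(2b,t_i)$\\
$C$ & $\sQ(b-a,\xi_i-\eta_j)$ & $\sP(b-a,\xi_i-\eta_j)$ & $\sQ(b,2t_i)$ & $\sP(b,2t_i)$\\
$D$ & $\sQ(b-a,\xi_i-\eta_j)$ & $\sP(b-a,\xi_i-\eta_j)$ & $1$ & $0$
\end{tabular}
\end{center}
We put $\cE_w(x,y;t)=\sum_{\pi\in\mathsf{GPD}_m(w)}\wt(\pi)$.
\end{Def}

Here is the board for $n=m=2$, with the boundary labels and the differences $\xi_i-\eta_j$.
\[
\begin{array}{c|cccc|c}
 & & &(w\la)_1&(w\la)_2&\\\hline
 & &\text{wall}&t_1-y_1&t_1-y_2&\kappa_1\\
 &\text{wall}&t_2+t_1&t_2-y_1&t_2-y_2&\kappa_2\\
\la_1&x_1+t_2&x_1+t_1&x_1-y_1&x_1-y_2&\kappa_3\\
\la_2&x_2+t_2&x_2+t_1&x_2-y_1&x_2-y_2&\kappa_4\\\hline
 &\kappa_1&\kappa_2&\kappa_3&\kappa_4&
\end{array}
\]

\begin{Eg}
In type $C$ with $n=m=1$, the only element of $\mathsf{GPD}_1(s_0)$ has one marked elbow and three bumps. One of the bumps has weight $1$, so
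\[
\cE_{s_0}(x_1,y_1;t_1)=\sP(\kappa_1-\la_1,x_1+t_1)\,\sQ(\la_1,2t_1)\,\sP(\kappa_1+\la_1,t_1-y_1).
\]
This is $0=\bfE_{s_0}(\mathrm{id})$ at $(z_1,z_1;0)$, and it is $\sQ(\la_1,2z_1)=\bfE_{s_0}(s_0)$ at $(-z_1,z_1;z_1)$.
\end{Eg}

\subsection{Localization}
Let $M\ge0$, $x,y\in\CC^n$ and $X,Y\in\CC^M$. Suppose that $(x,X)$ and $(y,Y)$ lie in the same $W_{n+M}$-orbit. We define an operator $F(y,Y\mid x,X)$ on the span of the $\ket\nu$, $\nu\in W\la$, by
\[
\bra{\nu'}F(y,Y\mid x,X)\ket\nu=
\bra{\nu',\kappa_1,\ldots,\kappa_M}\,R\big((y,Y)\leftarrow(x,X)\big)\,\ket{\nu,\kappa_1,\ldots,\kappa_M}.
\]

\begin{Lemma}\label{lem:F}
This operator has the following properties.
\begin{enumerate}
\item It is symmetric in $X$ and symmetric in $Y$.
\item It does not change when the same list is appended to $X$ and to $Y$.
\item For $u\in W$ we have
\[
R_u(y)\,F(u^{-1}y,Y\mid x,X)=F(y,Y\mid x,X),\qquad
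F(y,Y\mid x,X)\,R_u(x)=F(y,Y\mid u^{-1}x,X).
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
The value of $(\nu,\kappa_1,\ldots,\kappa_M)$ on a positive coroot either involves $\la$ or $\kappa$, or is a negative multiple of $\hbar$. So this label vector is admissible. Its value on $\al_d^\vee$ is $-\hbar$ for $d>n$. By \eqref{eq:compose}, exchanging two adjacent entries of $X$ (resp., $Y$) multiplies the operator $R$ on the right (resp., left) by some $R_{\al_d}(\zeta)$ with $d>n$. Hence (1) follows from Lemma \ref{lem:adm}.

For (2), Lemma \ref{lem:stab} allows us to compute the operator in the larger rank with an element of $W_{n+M}$ that sends $(x,X)$ to $(y,Y)$. The factors of that operator neither use nor change the additional labels.

For (3), note that $R((y,Y)\leftarrow(u^{-1}y,Y))$ acts as $R_u(y)$ on the first $n$ labels and does not change the others. The first identity then follows from \eqref{eq:compose}, and the second is proved in the same way.
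\end{proof}

\begin{Lemma}\label{lem:board}
The operator $\cE(x,y;t)=F(y,\xi\mid x,\eta)$ is defined, and $\cE_w(x,y;t)=\bra{w\la}\cE(x,y;t)\ket\la$.
\end{Lemma}
\begin{proof}
Give the cell $(i,j)$ the letter $d=i+j-m-1$. Read the columns from left to right, each from bottom to top, and apply the reflections $s_d$ in this order to $(x,\eta)$. By induction, the vector just before column $j$ is
\[
\begin{cases}
(\xi_{m+2-j},\ldots,\xi_M,\ \eta_j,\ldots,\eta_M),&j\le m,\\
(y_1,\ldots,y_{j-m-1},\ \xi_1,\ldots,\xi_M,\ \eta_j,\ldots,\eta_M),&j>m.
\end{cases}
\]
Indeed, $\xi_i$ stands in position $i+j-m-1$ of this vector. So column $j$ moves $\eta_j$ to the left past the entries $\xi_i$. If $j\le m$, it then replaces $\eta_j$ by $-\eta_j=\xi_{m+1-j}$. The final vector is $(y,\xi)$, and the letter $0$ has been used $m$ times.

Now apply Lemma \ref{lem:word}. A cell off the wall contributes the factor $R_{\al_d}(\xi_i-\eta_j)$. The wall cell in row $i$ contributes $R_{\al_0}(t_i)$, $R_{\al_0}(2t_i)$ or $\sigma$, according to the type. Expand each factor by \eqref{eq:R}. At every step, place the label that has the same position as $\xi_i$ on row $i$, and the label that has the same position as $\eta_j$ on column $j$. Off the wall, the labels in positions $d$ and $d+1$ are then $a$ and $b$. The term which exchanges them is a cross, and the other term is a bump. On the wall, the term which changes the sign is a marked elbow. This identifies the terms of the matrix entry with the weights of the elements of $\mathsf{GPD}_m(w)$.
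\end{proof}

Recall that $t_u(z)$ is the list of the $z_j$ with $1\le j\le n$ and $u^{-1}(j)<0$. In type $D$ its length is even.

\begin{Th}\label{th:classical}
In types $B_n$, $C_n$ and $D_n$, the following hold for all $u,w\in W$.
\begin{enumerate}
\item The function $\cE_w(x,y;t)$ is symmetric in $t$.
\item We have $\cE_w(x,y;t,s,-s)=\cE_w(x,y;t)$. In types $B$ and $C$, also $\cE_w(x,y;t,0)=\cE_w(x,y;t)$.
\item We have $\cE_w(u^{-1}z,z;t_u(z))=\bfE_w(u)$.
\item The left and right recursions hold before localization:
\[
R_u(y)\,\cE(x,u^{-1}y;t)=\cE(x,y;t,t_u(y)),\qquad
\cE(x,y;t)\,R_u(x)=\cE(u^{-1}x,y;t,t_u(x)).
\]
\end{enumerate}
For $w\in W^P$, replacing $\la$ by $\la^P$ in the weights gives \textup{(1)--(3)} for $\bfE^P_w$.
\end{Th}
\begin{proof}
Write $\sim$ for equality of lists up to order. We use Lemmas \ref{lem:F} and \ref{lem:board}, with $\xi\sim(t,x)$ and $\eta\sim(-t,y)$. Permuting $t$ permutes both lists, which gives (1). Adding $s,-s$ or $0$ to $t$ adds the same entries to both lists, which gives (2).

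The list $u^{-1}z$ is obtained from $z$ by negating the entries of $t_u(z)$ and reordering. Hence
\begin{equation}\label{eq:lists}
(t_u(z),\,u^{-1}z)\sim(-t_u(z),\,z).
\end{equation}
So $\xi\sim\eta$ in the situation of (3). Removing these two lists gives $\cE(u^{-1}z,z;t_u(z))=R(z\leftarrow u^{-1}z)=R_u(z)$, and (3) follows from Theorem \ref{th:Billey}.

By Lemma \ref{lem:F}(3), the left-hand sides in (4) are
\[
F\big(y,(t,x)\mid x,(-t,u^{-1}y)\big)\qquad\text{and}\qquad F\big(y,(t,x)\mid u^{-1}x,(-t,y)\big).
\]
Append $t_u(y)$ to both lists in the first operator, and $-t_u(x)$ to both lists in the second. By \eqref{eq:lists}, we obtain the right-hand sides.

Finally, $(\la^P,\kappa_1,\ldots,\kappa_M)$ is regular, so every weight can be specialized at $\la^P$.
\end{proof}

As in cohomology \cite{BH,IMN}, one can remove the third alphabet by a substitution in the power sums $p_k(t)$.

\begin{Coro}\label{coro:series}
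There is a power series over $\FF$ in $x$, $y$ and $p_1(t),p_3(t),p_5(t),\ldots$ which gives the Taylor expansion of $\cE_w(x,y;t)$ at the origin for every $m$. The substitution
\[
p_k(t)\longmapsto\tfrac12\sum_{i=1}^n(y_i^k-x_i^k)\qquad(k\text{ odd})
\]
turns it into a series $f\in\FF[[x,y]]$ such that $f(u^{-1}z,z)$ is the Taylor expansion of $\bfE_w(u)$ for all $u\in W$.
\end{Coro}
\begin{proof}
By (1), and by (2) with $s=0$, the homogeneous components of a given degree define a symmetric function of $t$ with coefficients in $\FF[x,y]$. Adding pairs $\pm r_1,\ldots,\pm r_l$ to $t$ fixes the odd power sums and adds $2p_{2k}(r)$ to $p_{2k}(t)$. For $k\le l$ these increments are algebraically independent. So (2) shows that no even power sum occurs. For $x=u^{-1}z$, $y=z$ and odd $k$, we have $\frac12\sum_i(y_i^k-x_i^k)=p_k(t_u(z))$. Now apply (3).
\end{proof}

\begin{Rmk}\label{rmk:typeA}
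If $u,w\in S_n$, then $t_u(z)$ is empty and $\bfE_w(u)$ is the localization of the type $A$ class. So the case $m=0$ gives polynomial representatives for all flag manifolds of $\SL_n$. With $\kappa=\hbar$, it is the formula of \cite[Theorem 6.6]{LXZ}. There the pipes labelled $\kappa_k$ are not drawn, and $x,y,\la$ have the opposite sign because the simple roots do.
\end{Rmk}

\section{Pipe Dream Model for the Symplectic Group}\label{sec:Sp}

In this section, $G=\Sp_{2n}$, so that $X^*(T)=\ZZ^n$. We keep the type $C$ conventions of Section \ref{sec:classical}. The positive coroots are the $\epsilon_j$ and the $\epsilon_j\pm\epsilon_i$ with $i<j$, and the longest element is $w_\circ=-1$.

\subsection{Pipe dreams with U-turns}
Let $\mu$ be an auxiliary parameter and put $\mu_k=\mu+k\hbar$. For $1\le i\le n$, put
\[
\zeta_{2i-1}=x_i-\hbar,\qquad \zeta_{2i}=-x_i-\hbar,\qquad c_{2i-1}=-\mu_{n+i},\qquad c_{2i}=\la_i.
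\]
The board has $n$ columns and $2n$ \emph{double rows}, numbered from the bottom. A double row consists of a lower row directed to the left and an upper row directed to the right, joined by a U-turn. The columns are directed upwards. Double row $k$ is shown below, with a cell at each intersection.
\begin{center}
\begin{tikzpicture}[scale=.85]
\foreach \x/\l in {1/1,2/2,4/n}{\draw[->] (\x,-.6) node[below]{$y_{\l}$} -- (\x,1.6);}
\draw[->] (5,0) node[right]{$c_k$} -- (.3,0) arc(270:90:.5) -- (5,1) node[right]{$\mu_k$};
\node at (3,.5) {$\cdots$};
\end{tikzpicture}
\end{center}
A cell of a lower row contains \tcross\ or \tmirror, and a cell of an upper row contains \tcross\ or \tbump. A U-turn may carry a mark, which changes the sign of the label passing through it. In double row $k$ the weights are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|c|c}
place & entering labels & cross or mark & bump or no mark\\\hline
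lower row, column $j$ & $a$ from below, $b$ from the right & $\bQ(b-a)$ & $\bP(b-a,\zeta_k+y_j)$\\
U-turn & $b$ & $\bQ(b)$ & $\bP(b,2\zeta_k)$\\
upper row, column $j$ & $a$ from the left, $b$ from below & $\bQ(b-a)$ & $\bP(b-a,\zeta_k-y_j)$
\end{tabular}
\end{center}
The lower boundary is free. A label vector $\nu$ on it has the weight
\begin{equation}\label{eq:Omega}
\Omega_\nu(y)=g(\nu)\,\phi_\nu(y),\qquad
g(\nu)=\prod_{\al>0}\bQ(-\nu_\alv),\qquad
\phi_\nu(y)=\prod_{j=1}^n\frac{\theta\big(y_j-\nu_j-(j-\frac12)\hbar\big)}{\theta\big(y_j+\frac12\hbar\big)}.
\end{equation}

\begin{Def}
Let $\nu^0=(\mu_n,\ldots,\mu_1)$. A \emph{U-turn pipe dream} consists of a vector $\nu\in W\nu^0$ of labels entering the columns from below and a filling of the board, such that the label $c_k$ enters and the label $\mu_k$ leaves double row $k$ on the right, for every $k$. Its weight is $\Omega_\nu(y)$ times the weights of all cells and U-turns. Let $\mathsf{UPD}(w)$ be the set of those in which the labels at the top form the vector $w\la$.
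\end{Def}

The normalizing factor is $D(x)=C\,\Omega_{\nu^0}(-x)$, where
\begin{multline}\label{eq:C}
C=(-1)^n\prod_{i=1}^n\bigg(\bQ(\la_i+\mu_{n+i})\,\bQ(-\mu_{n+i})
\prod_{j<i}\bQ(\la_j-\mu_{n+i})\,\bQ(-\la_j-\mu_{n+i})\\
\times\prod_{l=2i}^{n+i}\bQ(\la_i-\mu_l)\,\bQ(-\mu_{n+i}-\mu_{l-1})\bigg).
\end{multline}
Every argument in \eqref{eq:C} involves $\mu$, so $C\neq0$, even after specializing $\la$ to $\la^P$. Since $\nu^0$ is admissible, $g(\nu^0)\neq0$. Moreover,
\[
\phi_{\nu^0}(-x)=\prod_{j=1}^n\frac{\theta(x_j+\mu_n+\frac12\hbar)}{\theta(x_j-\frac12\hbar)}.
\]
Hence $D(x)$ is a unit of $\cR_G$.

\begin{Th}\label{th:Sp}
For every $w\in W$, the function
\[
\cS_w(x,y)=\frac1{D(x)}\sum_{\pi\in\mathsf{UPD}(w)}\wt(\pi)
\]
is a polynomial representative of $\bfE_w$. Each term is an element of $\FF$ times a product of generators of $\cR_G$. For $w\in W^P$, its specialization at $\la^P$ is a polynomial representative of $\bfE^P_w$.
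\end{Th}

We first prove a recursion in $y$, and then compute $\cS_{w_\circ}$.

\subsection{The recursion}
We say that a vector $Z(y)$ satisfies the \emph{exchange relations} if
\begin{equation}\label{eq:exchange}
Z(y)=R_\al(y_\al)\,Z(s_\al y)\qquad\text{for all }\al\in\Sigma.
\end{equation}
The following solution is of the same nature as the intertwining vectors of Baxter \cite{Ba}.

\begin{Lemma}\label{lem:Omega}
The vector $Z^0(y)=\sum_{\nu\in W\nu^0}\Omega_\nu(y)\ket\nu$ is admissible and satisfies the exchange relations.
\end{Lemma}
\begin{proof}
If $\nu$ is not admissible, then $g(\nu)$ has the factor $\bQ(-\hbar)=0$. This gives the first claim.

Let $s=s_\al$, $a=\nu_\alv$ and $z=y_\al$. The coefficient of $\ket\nu$ in \eqref{eq:exchange} reads
\[
\Omega_\nu(y)=\sP(a,z)\,\Omega_\nu(sy)+\sQ(-a,z)\,\Omega_{s\nu}(sy).
\]
Since $s$ permutes the positive roots other than $\al$, we have $g(s\nu)\,\sQ(-a,z)=g(\nu)\,\sQ(a,z)$. So it suffices to prove
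\begin{equation}\label{eq:phi}
\phi_\nu(y)=\sP(a,z)\,\phi_\nu(sy)+\sQ(a,z)\,\phi_{s\nu}(sy).
\end{equation}
For $\al=\al_j$ with $j\ge1$, the three products $\phi$ differ only in their $j$-th and $(j+1)$-st numerators. Then \eqref{eq:phi} is Lemma \ref{lem:three} with $b=y_j-\nu_j-(j-\frac12)\hbar$.

For $\al=\al_0$ we have $a=\nu_1$ and $z=2y_1$, and only the first factors differ. Take $b=\frac12\hbar-y_1$ in Lemma \ref{lem:three} and divide by $\theta(\frac12\hbar-y_1)\theta(\frac12\hbar+y_1)$. As $\theta$ is odd, the result is
\[
\frac{\theta(y_1-a-\frac12\hbar)}{\theta(y_1+\frac12\hbar)}
=\sP(a,z)\frac{\theta(-y_1-a-\frac12\hbar)}{\theta(-y_1+\frac12\hbar)}
+\sQ(a,z)\frac{\theta(-y_1+a-\frac12\hbar)}{\theta(-y_1+\frac12\hbar)},
\]
which is \eqref{eq:phi}.
\end{proof}

For $1\le i\le n$, define
\begin{align*}
\nu^{2i-1}&=(-\la_1,\ldots,-\la_{i-1},\ \mu_{n+i},\mu_{n+i-1},\ldots,\mu_{2i}),\\
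\nu^{2i}&=(-\la_1,\ldots,-\la_{i},\ \mu_{n+i},\mu_{n+i-1},\ldots,\mu_{2i+1}).
\end{align*}
Thus $\nu^k$ arises from $\nu^{k-1}$ by inserting $-c_k$ in position $\lceil k/2\rceil$ and deleting the last entry, which is $\mu_k$. The last vector is $\nu^{2n}=w_\circ\la$. In any U-turn pipe dream, the labels just above double row $k$ form an element of $W\nu^k$. The labels within a double row are nonzero and distinct up to sign, so all weights are defined.

For $\nu\in W\nu^{k-1}$ and $\nu'\in W\nu^k$, let $\bra{\nu'}K_k(y)\ket\nu$ be the total weight of the fillings of double row $k$ with $\nu$ below and $\nu'$ above. Put $Z^k(y)=K_k(y)Z^{k-1}(y)$, omitting $x$ from the notation. Then
\begin{equation}\label{eq:Z}
Z^{2n}(y)=D(x)\sum_{w\in W}\cS_w(x,y)\ket{w\la}.
\end{equation}

\begin{Lemma}\label{lem:rows}
Each $Z^k(y)$ is admissible and satisfies the exchange relations.
\end{Lemma}
\begin{proof}
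We work in type $C_{n+1}$. By Lemma \ref{lem:word}, the operator $L(y,\zeta)=R((y,\zeta)\leftarrow(y,-\zeta))$ equals
\begin{equation}\label{eq:L}
R_{\al_n}(\zeta-y_n)\cdots R_{\al_1}(\zeta-y_1)\,R_{\al_0}(2\zeta)\,R_{\al_1}(\zeta+y_1)\cdots R_{\al_n}(\zeta+y_n).
\end{equation}
Let $\overline L(y,\zeta)$ be its product with the scalar
\[
\frac{\theta(2\zeta+\hbar)}{\theta(2\zeta)}\prod_{j=1}^n\frac{\theta(\zeta+y_j+\hbar)\,\theta(\zeta-y_j+\hbar)}{\theta(\zeta+y_j)\,\theta(\zeta-y_j)}.
\]
This replaces $\sP,\sQ$ by $\bP,\bQ$ in every factor. Read from right to left, the factors correspond to the lower row, the U-turn and the upper row. As in Lemma \ref{lem:board}, the terms which change the label vector are the crosses and the mark. Therefore
\begin{equation}\label{eq:K}
\bra{\nu'}K_k(y)\ket\nu=\bra{\nu',\mu_k}\,\overline L(y,\zeta_k)\,\ket{\nu,c_k}.
\end{equation}

Let $\al$ be a simple root of $C_n$. There are two ways to pass from $(s_\al y,-\zeta)$ to $(y,\zeta)$ by changing $y$ and $\zeta$ one at a time. By \eqref{eq:compose}, they give
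\[
R_\al(y_\al)\,L(s_\al y,\zeta)=L(y,\zeta)\,R_\al(y_\al).
\]
The scalar above is $W$-invariant in $y$, so $\overline L$ satisfies the same identity. It is an identity of meromorphic functions, in which we may put $\zeta=\zeta_k$. The operator $R_\al(y_\al)$ neither uses nor changes the last label. Hence $R_\al(y_\al)K_k(s_\al y)=K_k(y)R_\al(y_\al)$, and the exchange relations pass from $Z^{k-1}$ to $Z^k$.

Next, let $\nu\in W\nu^{k-1}$ be admissible. The values of $(\nu,c_k)$ on the additional positive coroots are $c_k$ and $c_k\pm\nu_j$. For $k=2i$, they all involve $\la_i$. For $k=2i-1$, each either involves $\mu$ or equals $\mu_l-\mu_{n+i}$ with $l<n+i$. None of them is $0$ or $\hbar$, so $(\nu,c_k)$ is admissible. Deleting the last entry of an admissible label vector leaves an admissible one. By \eqref{eq:K} and Lemma \ref{lem:adm}(1), the vector $K_k(y)\ket\nu$ is admissible. Both claims now follow by induction from Lemma \ref{lem:Omega}.
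\end{proof}

\subsection{The longest element}
The next formula is an elliptic relative of the product formulas for the class of the diagonal in cohomology; see \cite{Gr}. Because of the shift by $\hbar$ in $\zeta_k$, its zeros come from bumps between consecutive labels $\mu_{l+1},\mu_l$. These bumps play the role of the blank tiles in \cite{KZ}.

\begin{Lemma}\label{lem:top}
We have
\[
\cS_{w_\circ}(x,y)=U(x,y)\prod_{\al>0}\bQ(\la_\alv)\,
\prod_{i\le j}\frac{\theta(x_i-y_j)}{\theta(x_i-y_j-\hbar)}\,
\prod_{i<j}\frac{\theta(x_i+y_j)}{\theta(x_i+y_j+\hbar)},
\]
where
\[
U(x,y)=\frac{\phi_{\nu^0}(y)}{\phi_{\nu^0}(-x)}\prod_{i=1}^n\frac{\bP(\la_i+\mu_{n+i},\,-x_i-y_i-\hbar)}{-\bQ(\la_i+\mu_{n+i})}.
\]
\end{Lemma}
\begin{proof}
Fix $k$ and put $i=\lceil k/2\rceil$. Consider a filling of double row $k$ with an admissible $\nu\in W\nu^{k-1}$ below and with $\nu^k$ above. We claim that $\nu=\nu^{k-1}$ and that the filling is unique.

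By \eqref{eq:L}, the filling is a subsequence of $s_n,\ldots,s_1,s_0,s_1,\ldots,s_n$ which, applied in this order, turns $(\nu,c_k)$ into $(\nu^k,\mu_k)$. We have $\nu^k_i=-c_k$, and $\pm c_k$ does not occur in $\nu$. So the label $c_k$ must change its sign. This forces the subsequence to contain the initial $s_n,\ldots,s_1,s_0$, after which the labels are $(-c_k,\nu)$. The label $-c_k$ must end in position $i$. So the subsequence continues with $s_1,\ldots,s_{i-1}$ and omits $s_i$.

The remaining reflections only permute the last $n+1-i$ labels. It follows that $\nu_j=-\la_j$ for $j<i$, and that $(\nu_i,\ldots,\nu_n)$ is a rearrangement of
\[
(\nu^k_{i+1},\ldots,\nu^k_n,\mu_k)=(\nu^{k-1}_i,\ldots,\nu^{k-1}_n).
\]
This is a list of labels $\mu_l$ with consecutive decreasing indices. In an admissible label vector, $\mu_l$ cannot precede $\mu_{l+1}$. Hence $\nu=\nu^{k-1}$. The remaining reflections are distinct and their product must be the identity, so none of them is used. This proves the claim.

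Since $Z^{k-1}$ is admissible, $\bra{\nu^k}Z^k$ is $\bra{\nu^{k-1}}Z^{k-1}$ times the weight of this filling. With $\nu=\nu^{k-1}$, that weight is
\[
\bQ(c_k)\prod_{j=1}^n\bQ(c_k-\nu_j)\prod_{j<i}\bQ(c_k+\nu_j)\cdot\bP(c_k+\nu_i,\zeta_k-y_i)\prod_{j>i}\bP(-\hbar,\zeta_k-y_j).
\]
For $k=2i-1$ we have $c_k+\nu_i=-\hbar$. By \eqref{eq:specialbar}, the weight is
\[
\bQ(-\mu_{n+i})\prod_{j<i}\bQ(\la_j-\mu_{n+i})\,\bQ(-\la_j-\mu_{n+i})\prod_{l=2i}^{n+i}\bQ(-\mu_{n+i}-\mu_{l-1})
\prod_{j\ge i}\frac{\theta(x_i-y_j)}{\theta(x_i-y_j-\hbar)}.
\]
For $k=2i$ it is
\[
\bQ(\la_i)\prod_{j<i}\bQ(\la_i+\la_j)\,\bQ(\la_i-\la_j)\prod_{l=2i}^{n+i}\bQ(\la_i-\mu_l)\cdot
\bP(\la_i+\mu_{n+i},-x_i-y_i-\hbar)\prod_{j>i}\frac{\theta(x_i+y_j)}{\theta(x_i+y_j+\hbar)}.
\]
Multiplying $\Omega_{\nu^0}(y)$ by all these weights and dividing by $D(x)$ gives the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Sp}]
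The denominators of the weights which involve $x$ or $y$ are $\theta(\pm x_i\pm y_j-\hbar)$, $\theta(\pm2x_i-2\hbar)$ and $\theta(y_j+\frac12\hbar)$. Up to sign, each forms a quotient \eqref{eq:quot} with its numerator. So every term $\wt(\pi)/D(x)$ has the stated form.

We next localize $\cS_{w_\circ}$. Put $x_i=z_{u(i)}$ and $y=z$ in Lemma \ref{lem:top}. The result is zero unless $u(i)\notin\{i,\pm(i+1),\ldots,\pm n\}$ for all $i$. By induction on $i$, this condition forces $u(i)=-i$, that is, $u=w_\circ$. For $u=w_\circ$ we have $U(-z,z)=1$ by \eqref{eq:specialbar}, and so
\[
\cS_{w_\circ}(-z,z)=\prod_{\al>0}\bQ(\la_\alv)\prod_{i\le j}\frac{\theta(z_i+z_j)}{\theta(z_i+z_j+\hbar)}\prod_{i<j}\frac{\theta(z_j-z_i)}{\theta(z_j-z_i+\hbar)}
=\prod_{\al>0}\sQ(\la_\alv,z_\al).
\]
By \eqref{eq:triangular}, the function $\cS_{w_\circ}$ represents $\bfE_{w_\circ}$.

For general $w$, put $\Delta_{w,u}(z)=\cS_w(u^{-1}z,z)-\bfE_w(u)$. By \eqref{eq:Z} and Lemma \ref{lem:rows} for the first term, and by \eqref{eq:cocycle} for the second, we have for every $\al\in\Sigma$
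\[
\Delta_{w,s_\al u}(z)=\sP\big((w\la)_\alv,z_\al\big)\,\Delta_{w,u}(s_\al z)+\sQ\big(-(w\la)_\alv,z_\al\big)\,\Delta_{s_\al w,u}(s_\al z).
\]
The coefficient $\sQ$ is a nonzero meromorphic function. So if $\Delta_{w,u}=0$ for all $u$, then $\Delta_{s_\al w,u}=0$ for all $u$. Starting from $w_\circ$, we reach every $w\in W$.

Finally, no denominator vanishes identically at $\la=\la^P$, because $\la^P$ is regular and $\mu$ is an independent parameter. This gives the parabolic statement.
\end{proof}

\section{Groups with Polynomial Representatives}\label{sec:other}

In this section, we show that $\SL_n$ and $\Sp_{2n}$ are the only simple groups whose classes all have polynomial representatives. Put $\Gamma=X_*(T)\oplus\tau X_*(T)\subset\ft$.

\subsection{Regular points with nontrivial stabilizer}
The phenomenon in the next lemma is classical. It is related to torsion in the cohomology of $G$ \cite{Bo} and to Looijenga's description of $(\ft/\Gamma)/W$ as a weighted projective space \cite{Lo}. We give explicit points.

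\begin{Lemma}\label{lem:point}
Suppose that $G$ is not isomorphic to any $\SL_n$ or $\Sp_{2n}$, and let $P\neq G$. There are $p\in\ft$ and $g\in W\setminus W_P$ such that
\[
gp-p\in\Gamma\qquad\text{and}\qquad p_\al\notin\ZZ+\tau\ZZ\quad\text{for all }\al\in\Phi.
\]
\end{Lemma}
\begin{proof}
We first find such a pair with $g\neq1$ in place of $g\notin W_P$.

Suppose that $G$ is not simply connected, and choose $\gamma\in X_*(T)$ outside the coroot lattice. Translation by $\gamma$ sends the fundamental alcove to an alcove, and an element of the affine Weyl group sends it back. The composite has the form $z\mapsto gz+\gamma'$, with $\gamma'\in X_*(T)$ outside the coroot lattice. It fixes the barycenter $p$ of the alcove. Since $\gamma'\neq0$, we have $g\neq1$. All the $p_\al$ are real and not integers, as required.

Suppose that $G$ is simply connected. Its type is then $B_n$ with $n\ge3$, $D_n$ with $n\ge4$, or exceptional. So there is a subset $I\subset\Sigma$ of type $B_3$, $D_4$ or $G_2$. The longest element $g$ of $W_I$ acts by $-1$ on the coroot lattice of $I$. We choose $\gamma,\delta$ in that lattice so that no root in the span of $I$ is even on both:
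\[
B_3:\ (1,1,0),\ (1,0,1);\qquad D_4:\ (1,1,0,0),\ (1,0,1,0);\qquad G_2:\ \text{the simple coroots}.
\]
In the first two cases, the coroot lattice consists of the integer vectors with even sum. The pairs $(\gamma_i,\delta_i)$ are distinct modulo $2$, and for $B_3$ they are also nonzero, which gives the property. For $G_2$, the positive roots take the values $(2,-1)$, $(-3,2)$, $(-1,1)$, $(1,0)$, $(3,-1)$ and $(0,1)$ on the simple coroots.

Put $p=\frac12(\gamma+\tau\delta)+p'$, where $p'$ is a generic vector annihilated by $I$. Then $gp-p=-\gamma-\tau\delta\in\Gamma$. A root in the span of $I$ satisfies $p_\al\notin\ZZ+\tau\ZZ$ by the choice of $\gamma,\delta$. Every other root satisfies it because $p'$ is generic.

It remains to move $g$ out of $W_P$. Choose a nonzero $\omega\in\ft$ fixed by $W_P$. Its orbit spans $\ft$, since $\Phi$ is irreducible. So $gk\omega\neq k\omega$ for some $k\in W$, and we replace $(p,g)$ by $(k^{-1}p,k^{-1}gk)$.
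\end{proof}

\subsection{The classification}

\begin{Th}\label{th:classification}
Let $G$ be simple and $P\neq G$. The following are equivalent.
\begin{enumerate}
\item Every class $\bfE^P_w$, $w\in W^P$, has a polynomial representative.
\item The class $\bfE^P_w$ has a polynomial representative when $w$ is the longest element of $W^P$.
\item The group $G$ is isomorphic to $\SL_n$ or $\Sp_{2n}$ for some $n$.
\end{enumerate}
\end{Th}
\begin{proof}
Remark \ref{rmk:typeA} and Theorem \ref{th:Sp} show that (3) implies (1), and (1) clearly implies (2). We prove that (2) implies (3). A representative need not be a section of a single line bundle, so we begin by making its terms periodic.

Let $\Lambda$ be a lattice. We say that a function $f\colon\Lambda\otimes\CC\to\FF$ has \emph{multiplier} $\chi\in\operatorname{Hom}(\Lambda,V)$ if
\[
f(z+\gamma+\tau\delta)=e(-\chi(\delta))\,f(z)\qquad\text{for all }\gamma,\delta\in\Lambda.
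\]
Write $z=z'+\tau z''$ with $z',z''\in\Lambda\otimes\mathbb{R}$, extend $\chi$ linearly, and put
\[
f^\sharp(z)=e(\chi(z''))\,f(z).
\]
Then $f^\sharp$ is invariant under translation by $\Lambda\oplus\tau\Lambda$. Distinct multipliers give distinct characters $\Lambda\to\FF^\times$, so the sum of the corresponding spaces of functions is direct. Hence $f\mapsto f^\sharp$ extends linearly to this sum. It commutes with pullback along any homomorphism of lattices, as one sees on functions with a single multiplier.

By \eqref{eq:period}, the quotient \eqref{eq:quot} has the multiplier $(\beta,\beta')\otimes(a-b)$. Thus $f^\sharp$ is defined for every $f\in\cR_G$, and it is invariant under $\Gamma\times\Gamma$. Let $w$ be the longest element of $W^P$, and suppose that $f$ represents $\bfE^P_w$. Pulling back along $z\mapsto(u^{-1}z,z)$, we obtain
\begin{equation}\label{eq:sharp}
\bfE^P_w(u)^\sharp(z)=f^\sharp(u^{-1}z,z)\qquad\text{for all }u\in W.
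\end{equation}

Assume that (3) fails, and take $p$ and $g$ from Lemma \ref{lem:point}. Put $z=wp$ and $v=wg^{-1}$. Then $w^{-1}z=p$ and $v^{-1}z=gp$ are congruent modulo $\Gamma$. So \eqref{eq:sharp} gives
\[
\bfE^P_w(w)^\sharp(z)=\bfE^P_w(v)^\sharp(z).
\]
Since $vW_P\neq wW_P$, the shortest element of $vW_P$ is shorter than $w$. By \eqref{eq:triangular}, the function $\bfE^P_w(v)$ is zero, and so the right-hand side vanishes.

On the other hand, \eqref{eq:triangular} gives
\[
\bfE^P_w(w)=\prod_{\al>0,\ w\al<0}\bQ(\la^P_\alv)\,\frac{\theta(z_{-w\al})}{\theta(z_{-w\al}+\hbar)}.
\]
This function has a single multiplier. The roots $\al$ in the product are outside the span of $\Sigma_P$. So each $\la^P_\alv$ involves a dynamical parameter, and $\bQ(\la^P_\alv)\neq0$. At our point, $\theta(z_{-w\al})=\theta(-p_\al)\neq0$. Hence the left-hand side does not vanish, a contradiction.
\end{proof}

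The groups in (3) are also the simple groups that are special in the sense of Serre and Grothendieck \cite{Gro}.

\begin{Rmk}
The obstruction disappears near the origin, in every type, by the usual averaging argument for a cocycle of a finite group. On the span of the $\ket{w\la}$, put $A(y)=|W|^{-1}\sum_{u\in W}R_u(y)$. Then $A(0)=1$, and \eqref{eq:cocycle} gives $R_u(z)A(u^{-1}z)=A(z)$. So the function $\bra{w\la}A(y)A(x)^{-1}\ket\la$ has the localizations $\bfE_w(u)$. It lies in the algebra obtained from $\cR_G$ by inverting $\det A(x)$, which equals $1$ at $x=0$.
\end{Rmk}

\end{document}
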